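# Finding a Hamiltonian path of an abelian group of odd order with prescribed differences

Claude

*Autonomous unpublished manuscript*

## Abstract

Buratti, Horak and Rosa asked which lists of $v-1$ nonzero elements of $\mathbb Z_v$ are, up to sign, the differences along a Hamiltonian path. They conjectured that the only obstruction is a subgroup containing too many entries of the list. We prove this criterion in every abelian group of odd order when the distinct entries, taken in order of decreasing multiplicity, generate a strictly increasing chain of subgroups. This includes every list supported on a minimal generating set. As a consequence, we determine all transition spectra of Gray codes, not necessarily cyclic, over arbitrary odd radices.

## 1 Introduction

The subject of this paper is the following conjecture. Buratti posed it for prime $v$, and Horak and Rosa [6] extended it to all $v$. We use the formulation of Pasotti and Pellegrini [11].

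**Conjecture 1.1** (*Main conjecture*). Let $L$ be a list of $v-1$ nonzero elements of $\mathbb Z_v$. The elements of $\mathbb Z_v$ can be ordered so that the consecutive differences agree with $L$, up to order and signs, if and only if for every divisor $d$ of $v$, at most $v-d$ entries of $L$ are multiples of $d$.

The corresponding question for matchings is better understood. Preissmann and Mischler [14] solved it in $\mathbb F_p$. In $\mathbb F_2^n$ it is the conjecture of Balister, Győri and Schelp [1]. Kovács [8] settled lists with few distinct values or with many equal values, and Zabokritskiy [16] recently proved the whole conjecture.

For paths, connectivity is an additional constraint. Conjecture 1.1 is known for lists with at most two distinct values [3, 6], and it has been verified by computer for $v\le 37$ [9]. It is also known for various particular sets of values; see [2, 10, 11].

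The question makes sense in any finite abelian group $G$. Call a list of $|G|-1$ nonzero elements *realizable* if it agrees, up to order and signs, with the consecutive differences of some ordering of $G$. When $G$ is a product of cyclic groups and the entries are the standard generators, such an ordering is a *Gray code*, and the multiplicities form its *transition spectrum*. The problem of describing the spectra of binary Gray codes appears in Knuth's book [7]. After a reduction by Potapov [13], it was solved by Perezhogin [12].

**Theorem 1.2** (Perezhogin). *Even integers $a_1,\dots,a_n$ with sum $2^n$ form the spectrum of a cyclic Gray code on $\mathbb F_2^n$ if and only if any $j\ge1$ of them have sum at least $2^j$.*

For larger radices, Flahive and Bose [4, 5] constructed cyclic codes whose spectra are nearly uniform.

Our main result is the following.

**Theorem 1.3.** *Let $G$ be an abelian group of odd order. Let $L$ consist of $a_i$ copies of $g_i\in G$ for $1\le i\le k$, where $a_1\ge\dots\ge a_k\ge1$ and $\sum_i a_i=|G|-1$. Put $G_i=\langle g_1,\dots,g_i\rangle$, and suppose that $g_i\notin G_{i-1}$ for every $i$. Then $L$ is realizable if and only if*
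$$a_{j+1}+\dots+a_k\ \ge\ [G:G_j]-1\qquad(1\le j\le k).\tag{1}$$

For $j=k$, condition (1) says that $G_k=G$. The order of the group and the number of distinct values are unrestricted, and any of the inequalities may be tight.

**Corollary 1.4.** *Let $v$ be odd, and let $x_1,\dots,x_k$ be the distinct entries of $L$ in order of decreasing multiplicity. The main conjecture holds for $L$ whenever the numbers $\gcd(v,x_1,\dots,x_j)$, $0\le j\le k$, are distinct. In particular, it holds whenever the $x_i$ form a minimal generating set of $\mathbb Z_v$, whatever their multiplicities.*

**Corollary 1.5.** *Let $m_1,\dots,m_k\ge3$ be odd, and let $a_1,\dots,a_k$ be integers with sum $m_1\cdots m_k-1$. There is a Gray code on $\mathbb Z_{m_1}\times\dots\times\mathbb Z_{m_k}$ in which coordinate $i$ changes exactly $a_i$ times if and only if*
$$\sum_{i\in T}a_i\ \ge\ \prod_{i\in T}m_i-1\qquad\text{for every }T\subseteq[k].$$

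These results fall short of the main conjecture: they do not cover even orders, and they give nothing new for prime orders.

In Section 2 we construct Hamiltonian paths of a cylinder that cross between consecutive layers a prescribed number of times. The number of crossings can be chosen independently at each gap, so a Hamiltonian path of $G/G_1$ can be lifted to $G$ without knowing the order of its differences. In Section 3 we choose multiplicities in $G/G_1$ for which an induction applies. Two exceptional families are treated in the Appendix.

Building a Gray code by traversing a shorter code several times goes back to Robinson and Cohn [15], and is also the approach of [4, 5]. The view of cosets as layers follows [8]. Our proof does not rely on any of the results quoted above.

### 1.1 Notation and preliminaries

We write $[k]=\{1,\dots,k\}$ and $G_0=\{0\}$. An edge with difference $\pm g_i$ has *colour* $i$. Since $g_i\notin G_{i-1}$, no edge has two colours. All paths below consist of coloured edges. The *spectrum* of a path lists its number of edges of each colour.

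**Lemma 1.6.** *If $L$ is realizable in $G$ and $H\le G$, then at least $[G:H]-1$ entries of $L$ lie outside $H$.*

*Proof.* The path meets every coset of $H$, and it moves to another coset only along a difference outside $H$. ∎

This gives necessity in Theorem 1.3 and in both corollaries.

## 2 Hamiltonian paths in cylinders

Throughout this section, $m\ge3$ is odd and $M\ge3$.

### 2.1 Prescribed crossing numbers

The *cylinder* has vertex set $[M]\times\mathbb Z_m$, and $\{j\}\times\mathbb Z_m$ is its $j$-th *layer*. Its *vertical* edges join $(j,y)$ to $(j,y+1)$. Its *horizontal* edges join $(j,y)$ to $(j+1,y)$, and such an edge lies in *gap* $j$.

**Definition 2.1.** A sequence $w_1,\dots,w_{M-1}\in[m]$ is a *good weighting* if $w_1,\dots,w_{M-2}$ are odd and $w_1<m$.

**Proposition 2.2.** *For every good weighting, the cylinder has a Hamiltonian path that begins with a vertical edge and has exactly $w_j$ edges in gap $j$, for each $j$.*

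*Proof.* Put $h=(m-1)/2$. Suppose first that $w_{M-1}$ is odd too. Define $t_j=(m-w_j)/2$ for $1\le j<M$, and put $t_M=h$.

For $0\le t\le h$, a *$t$-system* on layers $1,\dots,j$ is a partition of these layers into the following paths:

- a *main path*, which starts with a vertical edge in layer 1 and ends at $(j,2t)$;
- for each $i$ with $t<i\le h$, an *auxiliary path* with ends $(j,2i-1)$ and $(j,2i)$.

For $j=1,\dots,M$ we construct a $t_j$-system on layers $1,\dots,j$ that has $w_s$ edges in gap $s$ for every $s<j$.

For $j=1$, take the main path $(1,0),(1,1),\dots,(1,2t_1)$, and let the auxiliary paths be single edges. The main path contains an edge because $w_1<m$.

Suppose that the system on layers $1,\dots,j$ has been constructed, and write $t=t_j$ and $t'=t_{j+1}$. Apply to it the automorphism $(s,y)\mapsto(s,2t-y)$ of the cylinder. The main path now ends at $(j,0)$. The pair $\{2i-1,2i\}$ is sent to $\{2i'-1,2i'\}$, where $i'=h+1+t-i$. Thus the pairs of ends of the auxiliary paths are merely permuted.

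Extend the end of the main path, and both ends of each auxiliary path, horizontally into layer $j+1$. This uses $1+2(h-t)=w_j$ edges and leaves only $(j+1,1),\dots,(j+1,2t)$ uncovered. There are two cases.

*Case $t'\le t$.* Continue the main path vertically from $(j+1,0)$ to $(j+1,2t')$. For each $i$ with $t'<i\le t$, add the edge between $(j+1,2i-1)$ and $(j+1,2i)$ as a new auxiliary path.

*Case $t'>t$.* Continue the main path vertically from $(j+1,0)$ to $(j+1,2t+1)$. For each $i$ with $t<i<t'$, add the edge between $(j+1,2i)$ and $(j+1,2i+1)$. The main path now runs through the auxiliary paths numbered $t+1,\dots,t'$ in turn, and ends at $(j+1,2t')$.

In either case we obtain a $t'$-system. Since $t_M=h$, the last system has no auxiliary paths, so it is the required Hamiltonian path.

Now suppose that $w_{M-1}$ is even. Carry out the construction with $w_{M-1}+1\ge3$ in its place. The last step then falls under the second case, with $t'=h$. Hence the final part of the path is the extended auxiliary path numbered $h$, which has the form
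$$(M,m-2),\ (M-1,m-2),\ \dots,\ (M-1,m-1),\ (M,m-1).$$
Delete the first edge of this part, and add the vertical edge between $(M,m-2)$ and $(M,m-1)$. The result is a Hamiltonian path with the same first edge and with one edge fewer in gap $M-1$. ∎

### 2.2 Lifting a path from a quotient

**Lemma 2.3.** *Let $G_1=\langle g_1\rangle$ have order $m$ and index $M$ in $G$, and let $a_1+\dots+a_k=|G|-1$. Suppose that $G/G_1$ has a Hamiltonian path in the colours $2,\dots,k$ whose successive edges carry a good weighting. Suppose also that the edges of colour $i$ have total weight $a_i$ for each $i\ge2$. Then $G$ has a Hamiltonian path with spectrum $(a_1,\dots,a_k)$ whose first edge has colour 1.*

*Proof.* Choose representatives $x_1,\dots,x_M$ of the successive cosets so that $x_{j+1}-x_j=\pm g_i$ whenever the $j$-th edge has colour $i$. The map $(j,y)\mapsto x_j+yg_1$ is a bijection from the cylinder to $G$. It gives the vertical edges colour 1, and it gives the edges in gap $j$ the colour of the $j$-th edge of the path in $G/G_1$.

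The image of the path from Proposition 2.2 therefore has $a_i$ edges of colour $i$ for every $i\ge2$. Its remaining $a_1$ edges, including the first, have colour 1. ∎

## 3 Hamiltonian paths in the case of a chain of subgroups

### 3.1 Admissible sequences

A *chain* is an abelian group $G$ of odd order together with elements $g_1,\dots,g_k$, $k\ge1$, such that $G_0<G_1<\dots<G_k=G$. Write $q_j=[G:G_j]$. All indices are odd, so
$$q_{j-1}\ge3q_j\qquad(1\le j\le k).\tag{2}$$
If $k\ge2$, then $G/G_1$ with the images of $g_2,\dots,g_k$ is again a chain, with indices $q_1,\dots,q_k$.

Parity constraints prevent us from keeping the multiplicities exactly decreasing during the induction, so we allow small increases.

**Definition 3.1.** An integer sequence $(a_1,\dots,a_k)$ is *admissible* for a chain if the following hold.

- **(A1)** $\sum_i a_i=q_0-1$, and $\sum_{i>j}a_i\ge q_j-1$ for $1\le j<k$.
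- **(A2)** $a_i\le a_1+2$ for all $i$, and $a_i\le a_j+1$ whenever $2\le j<i$.
- **(A3)** The sequence is not the two-term sequence $(3,5)$.

For $j\ge2$, conditions (A1) and (A2) give $(k-j+1)(a_j+1)\ge q_{j-1}\ge3^{k-j+1}$. Consequently,
$$a_j\ge2\quad(2\le j\le k),\qquad a_j\ge4\quad(2\le j<k).\tag{3}$$

We will prove the following stronger form of sufficiency. Control of the first edge is what allows us to correct one parity at the next step of the induction.

**Proposition 3.2.** *Every admissible sequence is the spectrum of a Hamiltonian path whose first edge has colour 1.*

### 3.2 Choosing the spectrum in the quotient

Fix a chain with $k\ge2$ and an admissible sequence $(a_1,\dots,a_k)$. Put $m=|G_1|$ and $M=q_1$. Let $\varepsilon\in\{0,1\}$ be the parity of $a_1$, and define
$$b_1=a_1-\varepsilon,\qquad b_2=a_2+\varepsilon,\qquad b_i=a_i\quad(i\ge3).$$

For $2\le i\le k$, we bound the number of edges of colour $i$ in the quotient from both sides. The upper bounds are
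$$u_2=a_2-\varepsilon,\qquad u_i=a_i\quad(i\ge3).$$
The lower bound $\ell_i$ is the least integer such that $\ell_i\equiv b_i\pmod2$ and $m\ell_i>b_i$. Since $m$ is odd,
$$b_i+2\le m\ell_i\le b_i+2m.\tag{4}$$

The numbers $\ell_i$, $u_i$ and $b_i$ have the same parity, and $1\le\ell_i\le u_i$. The last inequality is immediate unless $i=2$ and $\varepsilon=1$. In that case $a_2\ge3$: this follows from (3) if $k\ge3$, and from (3) together with $a_2\equiv a_1\pmod2$ if $k=2$. Hence $m(a_2-1)>a_2+1$, as required.

The sum $\sum_{i\ge2}u_i=mM-1-a_1-\varepsilon$ is even, and by (A1) it is at least $M-2$. Since $M$ is odd,
$$\sum_{i\ge2}u_i\ge M-1.\tag{5}$$

Call the admissible sequence *exceptional* if $k=3$, $M=9$, and one of the following holds:

- **(E1)** $(b_2,b_3)=(3m,3m)$ or $(b_2,b_3)=(4m,2m)$;
- **(E2)** $(a_2,a_3)=(4,5)$.

**Lemma 3.3.** *If the sequence is not exceptional, then $\sum_{i\ge2}\ell_i\le M-1$.*

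*Proof.* Suppose otherwise. The sum is even, so it is at least $M+1$. By (4),
$$m(M+1)\le mM-1-b_1+2m(k-1),$$
that is,
$$b_1\le(2k-3)m-1.\tag{6}$$
By (A2) we have $mM-1\le ka_1+2(k-1)$. Since $a_1\le b_1+1$, it follows that
$$m\bigl(M-k(2k-3)\bigr)\le2k-1.\tag{7}$$
For $k\ge4$ this is impossible, because $M\ge3^{k-1}$ and $3^{k-1}-k(2k-3)\ge2k-1$.

For $k=2$, inequality (7) forces $m=M=3$. Then $a_1+a_2=8$, while (6) gives $a_1\le3$ and (A2) gives $a_1\ge3$. The sequence is $(3,5)$, contrary to (A3).

For $k=3$, inequality (7) forces $M=9$. From $3a_1+4\ge9m-1$ we obtain $a_1\ge3m-1$. As $3m-1$ is even, also $b_1\ge3m-1$. Thus (6) is an equality, and so is the upper bound in (4) for $i=2,3$. It follows that $b_2$ and $b_3$ are multiples of $m$ with sum $6m$. Moreover $a_1\le3m$, so (A2) gives
$$b_2\le3m+3\le4m,\qquad b_3\le3m+2<4m.$$
Hence (E1) holds, a contradiction. ∎

**Lemma 3.4.** *For $2\le j\le k$ we have $\ell_2+\dots+\ell_j\le M-q_j$, provided that the sequence is not exceptional.*

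*Proof.* For $j=k$ this is Lemma 3.3. Let $j<k$, and put $r=j-1$ and $B=b_2+\dots+b_j$. Condition (A1) gives $b_1+B\le mM-q_j$, and (A2) gives $B\le r(b_1+\varepsilon+2)+\varepsilon$. Eliminating $b_1$ and using $q_j\ge3$, we get
$$(r+1)B\le r(mM-q_j+3)+1\le rmM+1.$$
By (4),
$$\ell_2+\dots+\ell_j\le\frac{r}{r+1}M+2r+\frac16.$$

On the other hand, (2) gives $M\ge3^rq_j$, and hence
$$\frac M{r+1}-q_j\ge3\left(\frac{3^r}{r+1}-1\right)\ge2r-\frac12.$$
The last inequality is an equality for $r=1$, and its left side grows by more than 2 whenever $r$ grows by 1. Combining these bounds gives $\ell_2+\dots+\ell_j\le M-q_j+\frac23$. The left side is an integer, so the lemma follows. ∎

**Proposition 3.5.** *If the sequence is not exceptional, then there is a sequence $(p_2,\dots,p_k)$, admissible for the quotient chain $G/G_1$, such that*
$$\ell_i\le p_i\le u_i,\qquad p_i\equiv b_i\pmod2\qquad(2\le i\le k).\tag{8}$$

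*Proof.* By (5) and Lemma 3.3, some sequence satisfying (8) has sum $M-1$. Indeed, we may start from $(\ell_2,\dots,\ell_k)$ and increase entries by 2 until this sum is reached.

Among all such sequences, minimize $\sum p_i^2$. Subject to this, take the lexicographically largest one. By considering the effect of moving 2 from $p_s$ to $p_t$, we obtain the following property.

> $(*)$ Suppose that $p_s\ge p_t+3$, or that $p_s=p_t+2$ and $t<s$. Then $p_s=\ell_s$ or $p_t=u_t$.

*Conditions (A2) and (A3).* Suppose that $2\le j<i$ and $p_i\ge p_j+2$. By (4) and (A2),
$$m(p_i-2)\ge mp_j\ge b_j+2\ge a_j+2>a_i=b_i.$$
Hence $p_i\ne\ell_i$, and $(*)$ gives $p_j=u_j$. But $p_i\le a_i\le a_j+1$. This is possible only if
$$j=2,\qquad\varepsilon=1,\qquad p_2=a_2-1,\qquad p_i=a_i=a_2+1.\tag{9}$$
Thus $p_i\le p_2+2$ for all $i$, and $p_i\le p_j+1$ whenever $3\le j<i$. This is (A2) for the quotient chain.

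If $(p_2,\dots,p_k)=(3,5)$, then $k=3$ and $M=9$, and (9) gives $(a_2,a_3)=(4,5)$. This is the excluded case (E2), so (A3) holds.

*Condition (A1).* Put $P_j=\sum_{i>j}p_i$. We have $P_1=q_1-1$ and $P_k=q_k-1=0$. Suppose that $j$ is the least index with $P_j\le q_j-2$. Then $2\le j<k$, and by (2),
$$p_j=P_{j-1}-P_j\ge(3q_j-1)-(q_j-2)=2q_j+1.$$
Since $\sum_{i>j}u_i=\sum_{i>j}a_i\ge q_j-1$, some index $t>j$ satisfies $p_t<u_t$. It also satisfies $p_t\le P_j\le q_j-2$.

For $2\le s\le j$, the first part of the proof now gives
$$p_s\ge p_j-2\ge2q_j-1\ge p_t+3.$$
By $(*)$, we have $p_s=\ell_s$ for all these $s$. Therefore
$$\ell_2+\dots+\ell_j=M-1-P_j\ge M-q_j+1,$$
contradicting Lemma 3.4. ∎

### 3.3 Proof of Theorem 1.3

*Proof of Proposition 3.2.* We use induction on $k$. For $k=1$, list the multiples of $g_1$ in order.

Let $k\ge2$. The exceptional sequences are treated in the Appendix, so assume that ours is not exceptional. Take $(p_2,\dots,p_k)$ from Proposition 3.5. By induction, $G/G_1$ has a Hamiltonian path with this spectrum whose first edge has colour 2. Reverse it, so that its last edge has colour 2.

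By (8), we have $p_i\le b_i<mp_i$ and $p_i\equiv b_i\pmod2$ for each $i\ge2$. Hence $b_i$ is a sum of $p_i$ odd numbers from $[m]$, not all equal to $m$. Assign these numbers as weights to the edges of colour $i$. The first and last edges are distinct, since $M\ge3$, so we can arrange that:

- the first edge receives the smallest weight of its colour;
- the last edge receives the largest weight of colour 2.

In particular, the first weight is less than $m$.

If $\varepsilon=0$, the edges of colour $i$ already have total weight $a_i$. If $\varepsilon=1$, then $p_2\le u_2=b_2-2$, so the last weight is at least 3, and we decrease it by 1. In both cases we have a good weighting with total weight $a_i$ in each colour $i\ge2$. Lemma 2.3 completes the induction. ∎

*Proof of Theorem 1.3.* Necessity is Lemma 1.6. Conversely, (1) with $j=k$ shows that the $g_i$ generate $G$, so they form a chain. The sequence $(a_1,\dots,a_k)$ satisfies (A1) by assumption, and it satisfies (A2) and (A3) because it is non-increasing. Proposition 3.2 applies. ∎

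*Proof of Corollary 1.4.* The subgroup $G_j$ consists of the multiples of $d=\gcd(v,x_1,\dots,x_j)$, and it has index $d$. The divisor condition gives $a_1+\dots+a_j\le v-d$, which is (1). In a minimal generating set, no element lies in the subgroup generated by the others, so the hypothesis holds for every ordering. ∎

*Proof of Corollary 1.5.* The inequalities for singletons show that all $a_i$ are positive. Order the coordinates so that $a_1\ge\dots\ge a_k$, and let the $g_i$ be the standard generators. Then (1) consists of the inequalities for $T=\{j+1,\dots,k\}$. ∎

**Remark 3.6.** Removing the assumption $a_1\ge\dots\ge a_k$ from Theorem 1.3 would prove Buratti's conjecture for every odd prime $p$.

To see this, take a list of $p-1$ nonzero elements of $\mathbb Z_p$, with distinct values $x_1,\dots,x_k$. Let $G=\mathbb Z_p\times K$, where $K$ is a product of $k+1$ cyclic groups of distinct odd prime orders, with generators $e_0,\dots,e_k$. Replace each $x_i$ by $(x_i,e_i)$, and append $|G|-p$ copies of $(0,e_0+\dots+e_k)$.

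In this order, the distinct values generate a strictly increasing chain of subgroups and satisfy (1). Only $p-1$ entries lie outside $K$. A realization would therefore visit each coset of $K$ in a single stretch, and so would project to a realization of the original list.

## Appendix

It remains to prove Proposition 3.2 for the exceptional sequences. Here $G/G_1$ has order 9, and the image of $g_2$ has order 3. We write $xy$ for the coset of $xg_3+yg_2$, where $x\in\{0,1,2\}$ and $y\in\mathbb Z_3$. In each case we give a weighted path to which Lemma 2.3 applies.

**Case (E1), $(b_2,b_3)=(3m,3m)$.** The path
$$00,\ 01,\ 02,\ 12,\ 22,\ 20,\ 21,\ 11,\ 10$$
has five edges of colour 2, including the first and the last, and three of colour 3. Give each edge of colour 3 weight $m$. Give the edges of colour 2, in order, the weights
$$1,\ 1,\ m-2,\ m,\ m-\varepsilon.$$
This is a good weighting, with totals $3m-\varepsilon=a_2$ and $3m=a_3$.

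**Case (E1), $(b_2,b_3)=(4m,2m)$.** The path
$$00,\ 01,\ 02,\ 12,\ 11,\ 10,\ 20,\ 21,\ 22$$
has six edges of colour 2, including the first and the last, and two of colour 3. Give each edge of colour 3 weight $m$. Give the edges of colour 2, in order, the weights
$$1,\ 1,\ m-2,\ m,\ m,\ m-\varepsilon.$$
This is a good weighting, with totals $4m-\varepsilon=a_2$ and $2m=a_3$.

**Case (E2).** The path
$$00,\ 01,\ 02,\ 12,\ 22,\ 20,\ 10,\ 11,\ 21$$
has four edges of each colour, and its last edge has colour 3. Give the last edge weight 2 and all other edges weight 1. This is a good weighting, with totals $4=a_2$ and $5=a_3$. ∎
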